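\documentclass[aps,prl,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\B}[1]{{\bm{#1}}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Sharp bound on the energy flux in fractally decimated turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a flow is confined to a random set of Fourier modes of fractal
dimension $D$, its energy flux is smaller than the dimensional estimate
by the square root of the fraction of modes retained, up to logarithms.
We prove this for almost every set of modes and for all nonintermittent
flows, meaning that the flatness of the band-passed velocity and the
normalized third moments of its Fourier amplitudes stay bounded.
For decimated two-dimensional flow with $1<D<2$, a nonintermittent field
with spectrum $k^{-1-2s}$, $s>0$, can carry a constant flux if and only
if $s\le D/6$. A nonintermittent $k^{-5/3}$ cascade with a finite
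Kolmogorov constant, conjectured for $D>4/3$ in [U.~Frisch {\it et al.},
Phys. Rev. Lett. {\bf 108}, 074501 (2012)], is thus asymptotically
impossible for every such $D$. The steepest spectrum that can carry a
flux is $k^{-1-D/3}$, and it meets enstrophy equipartition at $D=3/2$.
\end{abstract}
\maketitle

Dimensional analysis determines the Kolmogorov spectrum as long as no
dimensionless parameter changes from one scale to the next. Fractal
Fourier decimation, introduced in Ref.~\cite{FPPR}, hereafter FPPR,
brings in such a parameter. The Navier--Stokes equation in $d$
dimensions is projected on a random set of wavevectors of dimension
$D<d$, and the fraction of modes surviving near wavenumber $k$ is
$h_k=k^{D-d}$. For $d=2$ this realizes a situation envisaged in
Ref.~\cite{LPP}: equipartition of enstrophy has the spectrum $k^{D-3}$,
which becomes $k^{-5/3}$ at $D=4/3$. On the basis of a thermodynamic
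argument and of simulations with $1.5\le D\le2$, FPPR proposed that a
$k^{-5/3}$ inverse cascade survives for $D>4/3$, with a Kolmogorov
constant diverging as $(D-4/3)^{-2/3}$.

Later studies have not led to a single picture. For $d=3$, Lanotte
{\it et al.}~\cite{lanotte} found that decimation suppresses
intermittency, and they fitted the spectrum with a law $k^{-5/3+3-D}$
derived dimensionally. Kankaria {\it et al.}~\cite{kankaria} report
instead Kolmogorov scaling with an increased constant, together with a
dissipation that decreases with the Reynolds number. For $d=2$, McCarthy
and Benavides~\cite{mccarthy} find that at $D=1.98$ the coherent
vortices disappear and the inverse cascade follows the $-5/3$ law. The
rigorous flux estimates of Onsager type~\cite{onsager} apply to all
these flows, but they do not depend on $D$.

Can a thinned set of triads carry as much energy as the full set?
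Suppose that $N\sim h_kk^d$ modes share a velocity $u$. Each belongs to
about $h_k^2k^d$ local triads. If these act incoherently, as in
Kraichnan's random coupling model~\cite{kraichnan61}, the nonlinear rate
is $ku\,h_k^{1/2}$. This count proves nothing, since a flux requires
correlated phases and the flow has $N$ phases at its disposal. We shall
prove that no arrangement of the phases can do better without producing
intermittency, and that for $d=2$ the resulting exponent is attained.

The fields considered are incompressible, $2\pi$-periodic and of zero
mean. Spatial integrals and $L^p$ norms are normalized by the volume.
For each pair $\pm\B k$ of nonzero lattice vectors,
$\theta_{\B k}=\theta_{-\B k}$ equals $1$ with probability
\begin{equation}
h_k=k^{-2\gamma},\qquad \gamma\equiv(d-D)/2,
\end{equation}
and $0$ otherwise, independently for different pairs. This is the
disorder. The modes with $\theta_{\B k}=1$ form the active set $S$, and
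$P_D$ is the projector on them. The dynamics is
\begin{equation}
\partial_t\B v=-P_D(\B v\cdot\B\nabla\B v+\B\nabla p)
+P_D\B f+\Lambda\B v ,
\label{NSD}
\end{equation}
with $P_D\B v=\B v$, a force $\B f$ and a linear damping $\Lambda$. We
take $d=2$ or $3$ and $d/2\le D<d$.

Let $\chi(k)$ be smooth and nonincreasing, equal to $1$ for $k\le1/2$
and to $0$ for $k\ge1$. An overbar denotes filtering by $\chi(k/K)$. The
energy flux $\Pi(K)$ is the rate at which the nonlinear term decreases
$\|\bar{\B v}\|_2^2/2$. It is a weighted mean of the sharp-cutoff flux
over $[K/2,K]$, so the two agree where the latter is constant. We write
$\B v=\sum_{j\ge0}\B v_j$, where $\B v_j$ is obtained with the filter
$\chi(k/2^{j+1})-\chi(k/2^j)$ and has its spectrum in the band
$B_j=\{2^{j-1}\le k\le2^{j+1}\}$. Up to constants, the number and the
fraction of active modes in $B_j$ are
\begin{equation}
N_j\equiv2^{Dj},\qquad \rho_j\equiv2^{-2\gamma j}.
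\end{equation}
Note that $h_k\le4\rho_j$ on $B_j$ and that $\rho_jN_j\ge1$. The size of
a function in this band will be measured by
\begin{equation}
[f]_j\equiv\|f\|_4+N_j^{1/6}\Big(\sum_{\B k}|\hat f_{\B k}|^3\Big)^{1/3}.
\end{equation}
The second term equals $\|f\|_2$ when the energy is shared equally by
$N_j$ modes.

Our main result is the following. \textit{There is an exponent $c$, and
for almost every disorder a finite constant $C$, such that every
incompressible field $\B v=P_D\B v$ satisfies, for all $K\ge1$,}
\begin{equation}
|\Pi(K)|\le C(\ln2K)^cK^{1-\gamma}
\Big(\sum_{j\ge0}w(2^j/K)\,[\B v_j]_j\Big)^3,
\label{main}
\end{equation}
\textit{where $w(x)=x^{1-\gamma}$ for $x\le1$ and $w(x)=(1+\ln x)^c$ for
$x>1$.} The gain over the estimates of Ref.~\cite{onsager} is the factor
$K^{-\gamma}=h_K^{1/2}$. All triads, local or not, are included. Since
$C$ does not depend on the field, \eqref{main} holds at every instant
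for any forcing, damping or Galerkin truncation.

To apply it to turbulence, let $\langle\cdot\rangle$ be a time or
ensemble average at fixed disorder. For nonempty bands put
$u_j^2=\langle\|\B v_j\|_2^2\rangle$ and
\begin{equation}
F_j=\frac{\langle\|\B v_j\|_4^4\rangle}{u_j^4},\qquad
M_j=\frac{N_j^{1/2}}{u_j^3}\sum_{\B k}
\langle|\hat{\B v}_{j,\B k}|^3\rangle .
\end{equation}
A state will be called \textit{nonintermittent} if the flatness $F_j$
and the modal moment $M_j$ are bounded. The second condition prevents the
energy of an octave from collecting on a few modes, as it does in a shell
model. The Gibbs states of FPPR satisfy both conditions.\footnote{In
undecimated turbulence, nearly Gaussian statistics have been found for
the velocity increments of the inverse cascade~\cite{boffetta} and for
individual inertial-range Fourier modes in three dimensions~\cite{brun}.}
In fact we need only
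\begin{equation}
(F_j^{1/4}+M_j^{1/3})\,u_j\le U\,2^{-sj}\quad\text{for all }j,
\label{hyp}
\end{equation}
which leaves room for intermittency in the dissipation range. A spectrum
$E(k)\propto k^{-1-2s}$ corresponds to $u_j\propto2^{-sj}$. The left side
of \eqref{hyp} bounds $\langle[\B v_j]_j^3\rangle^{1/3}$. For
$0<s<1-\gamma$, Minkowski's inequality and summation over $j$ therefore
turn \eqref{main} into
\begin{equation}
\langle|\Pi(K)|\rangle\le C'U^3(\ln2K)^c\,K^{1-\gamma-3s}.
\label{mean}
\end{equation}
(If \eqref{hyp} holds for one $s$, it holds for all smaller ones.)

Consider now $d=2$ and a family of steady states with longer and longer
inertial ranges, in which $F_j$ and $M_j$ are uniformly bounded. Let the
mean flux have modulus $\varepsilon$ at some $K$, and let
$u_j^2\le C_{\rm Kol}\,\varepsilon^{2/3}2^{-2j/3}$ for all $j$, as for a
spectrum that nowhere exceeds its Kolmogorov plateau. With $s=1/3$,
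\eqref{mean} gives
\begin{equation}
C_{\rm Kol}\ge C''\,K^{(2-D)/3}\,(\ln2K)^{-2c/3},\qquad C''>0.
\label{CKol}
\end{equation}
\textit{For every $1\le D<2$ the Kolmogorov constant thus tends to
infinity as the inertial range is extended.} The conclusion persists if
$F_j^{1/4}+M_j^{1/3}$ grows like $2^{\delta j}$ with $\delta<(2-D)/6$.
More generally, since $1-\gamma=D/2$, the flux tends to zero whenever
$s>D/6$.

This threshold is exact. \textit{Let $d=2$, $1<D<2$ and $0<s\le D/6$,
and let $\Pi_0$ be any real number. For almost every disorder there is
a homogeneous nonintermittent random field $\B v=P_D\B v$ such that
$2^{sj}u_j$ stays between positive constants for large $j$, and
$\langle\Pi(K)\rangle\to\Pi_0$ as $K\to\infty$ through the integers.}
The steepest nonintermittent spectrum compatible with a constant flux
is therefore
\begin{equation}
E(k)\propto k^{-1-D/3}=k^{-5/3+(2-D)/3}.
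\label{spectrum}
\end{equation}
Enstrophy equipartition has $s=1-D/2$, so a nonintermittent field with
that spectrum can carry a constant flux if and only if $D\ge3/2$. At
$D=4/3$ its flux is at most $K^{-1/3}$ times a power of $\ln K$.

We turn to the proof of \eqref{main}, which rests on an inequality for
scalar functions. Fix three bands $j_1,j_2,j_3$, and put
$\ell=2+\max j_i$ and $\rho=\max\rho_{j_i}$. Let $\Gamma$ be the smallest
constant such that
\begin{equation}
\Big|\int f_1f_2f_3\Big|\le\Gamma\,[f_1]_{j_1}[f_2]_{j_2}[f_3]_{j_3}
\label{tri}
\end{equation}
for all complex $f_i$ with spectrum in $S\cap B_{j_i}$. We write
$X\lesssim Y$ if $X\le C\ell^cY$ with $C$ and $c$ depending only on $d$
and $D$, and $\Ex$ for the average over the disorder and over any
auxiliary random variables. We shall show in four steps that
\begin{equation}
\Ex\,\Gamma\lesssim\rho^{1/2}.
\label{goal}
\end{equation}
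H\"older's inequality gives $\Gamma\le1$. We may therefore assume that
$\rho$ is small, and hence that $\ell$ is large.

First, we make the three spectra independent. Give each pair $\pm\B k$
one of the colors $1,2,3$, uniformly and independently, and let $f_i'$
be the part of $f_i$ of color $i$. A triad made of three different pairs
receives the colors $(1,2,3)$ with probability $1/27$. The other triads
have the form $(\B k,\B k,-2\B k)$, up to order. By H\"older's inequality
for sums they contribute at most $3\prod_iN_{j_i}^{-1/6}[f_i]_{j_i}$ to
the integral, and $\prod_iN_{j_i}^{-1/6}\le\rho^{1/2}$. Apart from this
error, $\int f_1f_2f_3$ is $27$ times the color average of
$\int f_1'f_2'f_3'$.

At each point, $f_i'-f_i/3$ is a sum of independent centered terms, with
fourth moment at most $C\|f_i\|_2^4$. So the color average of
$[f_i']_{j_i}^4$ is at most $C[f_i]_{j_i}^4$. Let $S_i$ be the part of
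$S\cap B_{j_i}$ of color $i$, and $\Gamma'\le1$ the best constant in
\eqref{tri} for spectra in $S_1,S_2,S_3$. By H\"older's inequality with
four equal exponents, \eqref{goal} will follow if, for every fixed
coloring,
\begin{equation}
\Ex\,\Gamma'^4\lesssim\rho^2 .
\label{goal2}
\end{equation}
The sets $S_1,S_2,S_3$ are now independent.

Second, we separate the peaks of a function from its bulk. Splittings of
this kind go back to work on random sets of
characters~\cite{bourgain-talagrand}. Until \eqref{goal2} is proved, we
use a uniform grid of $n=2^{d(\ell+2)}$ points, with its normalized
counting measure and discrete Fourier coefficients. Products of up to
four band-limited factors are integrated exactly on this grid, so
\eqref{tri} is unchanged. Also $\rho\ge n^{-1/2}$.

We need the restricted isometry theorem~\cite{RIP}. Draw $m$ of the $n$
frequencies $\B k_a$ independently and uniformly, and let
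$m\ge C_0r\ln^4n$, where $C_0$ is an absolute constant. Then, with
probability at least $1-n^{-\ln^3n}$, every function $\varphi$ supported
on $r$ grid points obeys
\begin{equation}
\sum_{a=1}^m|\hat\varphi_{\B k_a}|^2\le\frac{3m}{2n}\|\varphi\|_2^2 .
\label{rip}
\end{equation}
Choose a half-lattice containing one vector of each pair $\pm\B k$. In
it, the points of $S_i$ occur independently with probabilities at most
$4\rho\le1-e^{-8\rho}$. They can thus be embedded in a Poisson sample of
intensity $8\rho$ per frequency. Except with probability
$O(e^{-\rho n})$, this sample has at most $m=\lceil16\rho n\rceil$
points. Take $r=\lfloor m/(C_0\ln^4n)\rfloor\ge1$ and apply \eqref{rip}
to $\varphi$ and $\varphi^*$. Outside an event of probability
$O(1/n)=O(\rho^2)$, we obtain
\begin{equation}
\sum_{\B k\in S_i}|\hat\varphi_{\B k}|^2\le C\rho\|\varphi\|_2^2
\label{good}
\end{equation}
for all $\varphi$ supported on $r$ points. When this holds we call $S_i$
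good.

For $f$ with spectrum in $S_i$, let $f^\sharp$ be its restriction to the
$r$ points where $|f|$ is largest, ties being broken in a fixed order,
and let $f^\flat=f-f^\sharp$. If $S_i$ is good, Parseval's identity and
\eqref{good} give
$\|f^\sharp\|_2^2=\int f^*f^\sharp\le C\rho^{1/2}\|f\|_2\|f^\sharp\|_2$.
Moreover $\|f^\flat\|_\infty^2\le(n/r)\|f^\sharp\|_2^2$. Hence
\begin{equation}
\|f^\sharp\|_2\lesssim\rho^{1/2}\|f\|_2,\qquad
\|f^\flat\|_\infty\lesssim\|f\|_2 .
\label{split}
\end{equation}

Third, we show that a product of two bulk parts cannot concentrate on
the third active set. Define
\begin{equation}
X_3=\sup_\varphi\sum_{\B k\in S_3}|\hat\varphi_{\B k}|,\qquad
\varphi=f^\flat g^\flat,
\end{equation}
where $f$ and $g$ range over the functions of $L^2$ norm at most $1$ with
spectra in $S_1$ and $S_2$. Put $X_3=0$ unless these two sets are good,
and define $X_1,X_2$ by permuting the indices. The claim is that
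\begin{equation}
\Ex\,X_3^4\lesssim(\rho N_{j_3})^2 .
\label{X}
\end{equation}
Freeze good sets $S_1$ and $S_2$, which fixes the class of functions
$\varphi$. It suffices to treat each half-lattice separately. Let $H$
consist of its vectors of color $3$ in $B_{j_3}$; their $\theta_{\B k}$
are independent. Bound $|\hat\varphi_{\B k}|$ by the sum of the moduli of
its real and imaginary parts, and write
$\theta_{\B k}=h_k+(\theta_{\B k}-h_k)$. By the Cauchy--Schwarz
inequality and \eqref{split}, the terms with $h_k$ sum to at most
\begin{equation}
C\rho_{j_3}2^{dj_3/2}\|\varphi\|_2\lesssim(\rho N_{j_3})^{1/2}.
\end{equation}
For the remaining terms we use symmetrization and the contraction
principle~\cite{LT}. For any bounded set of real vectors
$(\beta_{\B k})$ and independent fair signs $\zeta_{\B k}$, they give
\begin{multline}
\Ex\sup_\beta\Big|\sum_H(\theta_{\B k}-h_k)|\beta_{\B k}|\Big|^4\\
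\le4^4\,\Ex\sup_\beta\Big|\sum_H\zeta_{\B k}\theta_{\B k}
\beta_{\B k}\Big|^4 .
\end{multline}
The moduli inside the sum, which represent the best possible choice of
phases, have disappeared. It remains to estimate
$\sup_\varphi|\int Q\varphi|$, where
$Q=\sum_H\zeta_{\B k}\theta_{\B k}e^{-i\B k\cdot\B x}$. Since
$\varphi=fg-f^\sharp g-f^\flat g^\sharp$, \eqref{split} gives
\begin{equation}
\Big|\int Q\varphi\Big|\lesssim\Big|\int Qfg\Big|
+\rho^{1/2}\|Q\|_\infty .
\label{Q}
\end{equation}
Hoeffding's inequality at the $n$ grid points yields
$\Ex\|Q\|_\infty^4\lesssim\Ex|S_3|^2\lesssim N_{j_3}^2$, which disposes
of the last term.

The first term on the right of \eqref{Q} is at most the operator norm of
$J=\sum_H\zeta_{\B k}\theta_{\B k}J_{\B k}$. Here $J_{\B k}$ has rows
$\B p\in S_1$ and columns $\B q\in S_2$, with entry $1$ if
$\B p+\B q=\B k$ and $0$ otherwise. With respect to the signs, the
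inequality for matrix Rademacher series~\cite{tropp} states that
\begin{equation}
{\rm Prob}\,(\|J\|\ge x)\le(|S_1|+|S_2|)\,e^{-x^2/2\Delta},
\end{equation}
where $\Delta$ is the larger of the norms of
$\sum\theta_{\B k}J_{\B k}J_{\B k}^T$ and
$\sum\theta_{\B k}J_{\B k}^TJ_{\B k}$. Both matrices are diagonal. The
entry $\B p$ of the first counts the $\B k\in S_3\cap H$ with
$\B k-\B p\in S_2$, and similarly for the second. Now average over $S_1$
and $S_2$, good or not, at given $S_3$. Each entry is a sum of at most
$|S_3|$ indicators of mean at most $4\rho$, which are independent except
that they may coincide in pairs. Chernoff's bound and a union bound over
at most $2n$ entries give
\begin{equation}
\Ex\|J\|^4\lesssim\Ex\Delta^2\lesssim\Ex(\rho|S_3|+1)^2
\lesssim(\rho N_{j_3})^2,
\end{equation}
because $\rho N_{j_3}\ge1$. This proves \eqref{X}.

Fourth, we sort the Fourier coefficients by size. Let all three sets be
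good and let $[f_i]_{j_i}=1$. For $t=2,4,8,\dots$, let $f_{i,t}$ contain
the modes of $f_i$ with $t/2<N_{j_i}^{1/2}|\hat f_{i,\B k}|\le t$, and let
$f_{i,1}$ contain the smaller ones. As
$\sum_{\B k}|\hat f_{i,\B k}|^3\le N_{j_i}^{-1/2}$ and $\|f_i\|_2\le1$,
there are $O(\ell)$ nonzero pieces, and
\begin{equation}
\max_{\B k}|\hat f_{i,t,\B k}|\le tN_{j_i}^{-1/2},\qquad
\|f_{i,t}\|_2^2\le2/t .
\label{pieces}
\end{equation}
Write $f_i=R_i+b_i$, with $R_i=\sum_tf_{i,t}^\sharp$ and
$b_i=\sum_tf_{i,t}^\flat$. By \eqref{split},
$\|R_i\|_2\lesssim\rho^{1/2}$ and $\|b_i\|_\infty\lesssim1$. Therefore
$\|R_i\|_4\le\|f_i\|_4+\|b_i\|_\infty\lesssim1$; this is where the
flatness enters. In the expansion of $\int\prod_i(R_i+b_i)$, every term
containing some $R_i$ is $\lesssim\rho^{1/2}$, by H\"older's inequality
with exponents $2,4,4$.

What is left, $\int b_1b_2b_3$, is a sum of $O(\ell^3)$ terms
$\int f_{1,t_1}^\flat f_{2,t_2}^\flat f_{3,t_3}^\flat$. Suppose, for
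instance, that $t_3$ is the smallest of the three levels. Replacing
$f_{3,t_3}^\flat$ by $f_{3,t_3}$ costs $\lesssim\rho^{1/2}$, by
\eqref{split}. Parseval's identity and \eqref{pieces} then give
\begin{equation}
\Big|\int f_{1,t_1}^\flat f_{2,t_2}^\flat f_{3,t_3}\Big|
\le\frac{2t_3}{\sqrt{t_1t_2}}\,\frac{X_3}{N_{j_3}^{1/2}}
\le\frac{2X_3}{N_{j_3}^{1/2}} .
\end{equation}
Thus $\Gamma'\lesssim\rho^{1/2}+\sum_iX_iN_{j_i}^{-1/2}$ when the three
sets are good. Otherwise, which has probability $O(\rho^2)$, we use
$\Gamma'\le1$. Together with \eqref{X} this proves \eqref{goal2}, and
hence \eqref{goal}.

There are $O(\ell^2)$ triples of bands with a given $\ell$. For $c$ large
enough, the sum of $\ell^{-c}\rho^{-1/2}\Gamma$ over all triples has a
finite mean. So for almost every disorder there is a $C$ with
\begin{equation}
\Gamma\le C\ell^c\rho^{1/2}\quad\text{for all }j_1,j_2,j_3 .
\label{as}
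\end{equation}

We pass from \eqref{as} to the flux as in Ref.~\cite{onsager}. Because
$P_D\B v=\B v$, the projector drops out of the energy balance, and
$\Pi=-\int(\overline{\B v\otimes\B v}-\bar{\B v}\otimes\bar{\B v}):
\B\nabla\bar{\B v}$. Let $G(\B z)=K^dG_1(K\B z)$ be the kernel of the
filter. It decays rapidly and has unit integral over $\mathbb R^d$. With
$\delta\B v=\B v(\B x+\B z)-\B v(\B x+\B z')$,
\begin{equation}
\Pi=-\frac12\iint d\B z\,d\B z'\,G(\B z)G(\B z')
\int\delta\B v\otimes\delta\B v:\B\nabla\bar{\B v}.
\label{CET}
\end{equation}
All three factors have their spectra in $S$. Put $\mu_j=\min(1,2^j/K)$.
Bernstein's inequality
$\|\B\nabla\B v_j\|_4\le C2^j\|\B v_j\|_4$, and the corresponding
bounds on the individual Fourier coefficients, give
\begin{equation}
\begin{split}
[\delta\B v_j]_j&\le C(1+K|\B z-\B z'|)\,\mu_j[\B v_j]_j,\\
[\B\nabla\bar{\B v}_j]_j&\le CK\mu_j[\B v_j]_j ,
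\end{split}
\end{equation}
where we used that $\bar{\B v}_j=0$ for $2^j\ge2K$. Expand each factor of
\eqref{CET} in bands and apply \eqref{as} to the components. Since
\begin{equation}
\begin{split}
\rho^{1/2}&\le K^{-\gamma}\prod_i\mu_{j_i}^{-\gamma},\\
\ell&\le C\ln(2K)\prod_i\big[1+\ln\max(1,2^{j_i}/K)\big],
\end{split}
\end{equation}
the triple sum factorizes. The integrals over $\B z$ and $\B z'$ are
bounded independently of $K$, and \eqref{main} follows.

It remains to construct the fields that attain the threshold for $d=2$.
For a triad $\B k+\B p+\B q=0$, put
$(y_1,y_2,y_3)=(k^{-2},p^{-2},q^{-2})$. For a function $g$ of the
wavenumber, define
\begin{equation}
V[g]=g(k)(y_3-y_2)+g(p)(y_1-y_3)+g(q)(y_2-y_1).
\end{equation}
This is the product of $W=(y_1-y_2)(y_1-y_3)(y_3-y_2)$ and the second
divided difference of $g$ as a function of $y=k^{-2}$. Thus $V[y]=0$, and
$V[g]$ has the sign of $W$ if $g$ is strictly convex in $y$. The
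nonlinear term of the vorticity equation is
\begin{equation}
\partial_t\omega_{\B k}^*=\frac12\sum_{\B p+\B q=-\B k}
(\B p\times\B q)(y_3-y_2)\,\omega_{\B p}\omega_{\B q}
\label{vort}
\end{equation}
for active $\B k$. Symmetrizing over the ordered active triads gives
\begin{equation}
\Pi(K)=-\frac16\sum(\B p\times\B q)\,
V\big[k^{-2}\chi^2(k/K)\big]\,\omega_{\B k}\omega_{\B p}\omega_{\B q}.
\label{triadflux}
\end{equation}

Let $\xi_{\B k}$ and $\eta_{\B k}$ be two independent families of standard
complex Gaussian variables, independent within each family apart from
Hermitian symmetry. With $Z_k=k^{-\sigma}$ and $\sigma=D-2+2s$, set for
active $\B k$
\begin{equation}
\omega_{\B k}=Z_k^{1/2}\Big(\xi_{\B k}+\eta_{\B k}+
\sum_{\B p+\B q=-\B k}\theta_{\B p}\theta_{\B q}\,
\lambda\,\xi_{\B p}^*\eta_{\B q}^*\Big).
\label{field}
\end{equation}
The coefficient $\lambda(\B k,\B p,\B q)$ vanishes unless the three
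wavenumbers are within a factor two of each other. For such triads,
\begin{equation}
\lambda=\lambda_0\,(\B p\times\B q)\,W\,(kpq)^{b},
\end{equation}
where $b$ is chosen so that $\lambda$ is homogeneous of degree
$1-3D/2+3s$. This coefficient is real, symmetric in the three
wavevectors, and unchanged when all are reversed. The field is therefore
real. It is statistically homogeneous, because a translation merely
rotates the phases of $\xi$ and $\eta$.

Since $D>1$, Chernoff's bound and the Borel--Cantelli lemma show that,
almost surely, each $\B k$ belongs to $O(k^{2D-2})$ active triads with
$\lambda\ne0$. They also show that for large $j$ the number of active
modes in $B_j$, and in its central part, is of order $N_j$. Hence
\begin{equation}
\langle|\omega_{\B k}|^2\rangle/Z_k
=2+\sum\theta_{\B p}\theta_{\B q}\lambda^2=2+O(k^{6s-D}),
\end{equation}
which is bounded for $s\le D/6$. So $u_j$ is of order $2^{-sj}$. For a
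real polynomial of degree at most two in Gaussian variables, the fourth
moment is at most $81$ times the square of the second~\cite{janson}.
Applied to $\omega_{\B k}$ and to $\B v_j(\B x)$, this bounds $M_j$ and
$F_j$.

In a triple correlation, only the terms with one quadratic and two linear
factors survive, the others being odd in $\xi$ or in $\eta$. For every
active triad,
\begin{equation}
\langle\omega_{\B k}\omega_{\B p}\omega_{\B q}\rangle
=6\lambda\,(Z_kZ_pZ_q)^{1/2}.
\label{triple}
\end{equation}
By \eqref{triadflux},
$\langle\Pi(K)\rangle=\sum\theta_{\B k}\theta_{\B p}\theta_{\B q}T_K$,
where $T_K$ is homogeneous of degree $2-3D$ in $(\B k,\B p,\B q,K)$. It
vanishes for collinear triads, and unless all three wavenumbers lie in
$[K/4,2K]$. The disorder average is then a Riemann sum converging to
\begin{equation}
I=\iint d^2p\,d^2q\;h_kh_ph_q\,T_1 .
\end{equation}
Only pairs of triads with a common mode contribute to the variance. Those
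sharing exactly one mode give $O(K^{5D-4}K^{4-6D})=O(K^{-D})$, and the
others give $O(K^{2-3D})$. Both are summable over integer $K$, so
$\langle\Pi(K)\rangle\to I$ almost surely.

To see that $I\ne0$, we integrate first over dilations of the triad,
following Kraichnan~\cite{kraichnan67}. As $V[y]=0$, Frullani's formula
gives
\begin{equation}
\int_0^\infty V\big[k^{-2}\chi^2(Lk)\big]\frac{dL}{L}
=\frac12V[y\ln y].
\label{frullani}
\end{equation}
This has the sign of $W$, since $y\ln y$ is convex. The remaining
integrand, over triad shapes, is $-\lambda_0(\B p\times\B q)^2W^2$ times
a positive function. Thus $I$ is a nonzero multiple of $\lambda_0$, which
can be chosen to make $I=\Pi_0$. The construction is complete.

A few words about what these results do and do not say of the dynamics.
The absence of intermittency is a hypothesis, which we have not derived
from \eqref{NSD}. The fields \eqref{field} show that the exponent cannot
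be improved under this hypothesis, but they are not claimed to solve
\eqref{NSD}. The spectrum of an actual cascade might be shallower than
\eqref{spectrum}. Finally, \eqref{CKol} is asymptotic and does not
conflict with existing simulations. Its exponent is $1/6$ at $D=1.5$, or
a factor of about $1.5$ per decade, and is below $0.007$ at the value
$D=1.98$ of Ref.~\cite{mccarthy}. The step of the FPPR argument that
cannot be maintained at large $k$ is the use of the ordinary turnover
time, which lacks the factor $h_k^{-1/2}$.

The fate of their $-2/3$ law can be indicated at the level of a closure,
which is not a proof. For Gaussian data with modal enstrophy $Z$,
\eqref{vort} makes the triple correlation grow at the rate
$(\B p\times\B q)Z_kZ_pZ_qV[1/Z]$. Multiply this by a relaxation time, as
in eddy-damped closures~\cite{orszag}, keep the local triads, and take
for that time the depleted turnover time $1/(ku\,h_k^{1/2})$. A constant
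flux then selects $s=D/6$, that is, $\sigma=\frac43(D-\frac32)$. The
function $1/Z=y^{-\sigma/2}$ is convex for $\sigma>0$ and concave for
$-2<\sigma<0$. By \eqref{frullani}, the flux is inverse for $D>3/2$ and,
at fixed amplitude, vanishes linearly at $D=3/2$. In this closure it is
the prefactor of $k^{-1-D/3}$ that diverges at fixed flux, as
$(D-3/2)^{-2/3}$.

The bound \eqref{mean} also has consequences for $d=3$. There, a
nonintermittent constant-flux spectrum cannot be steeper than
$k^{-5/3+(3-D)/3}$, a condition met by the spectrum of
Ref.~\cite{lanotte}. Suppose instead that $5/3<D<3$ and that steady
states with viscosity $\nu$, forced in a fixed range of low wavenumbers,
obey \eqref{hyp} with $s=1/3$ uniformly in $\nu$. For large $K$ their
energy input is
$\varepsilon=\langle\Pi(K)\rangle+\nu\langle\|\B\nabla\bar{\B v}\|_2^2\rangle$,
and the last term is $O(\nu K^{4/3})$. Choosing
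$K=\nu^{-1/(\gamma+4/3)}$ gives
\begin{equation}
\varepsilon\le C|\ln\nu|^c\,\nu^{(9-3D)/(17-3D)}\qquad(\nu\to0).
\end{equation}
Under fractal decimation, nonintermittent Kolmogorov scaling thus rules
out a dissipative anomaly, in line with the trend reported in
Ref.~\cite{kankaria}.

\end{document}
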